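\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.85in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hb}{\mathbb H}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CR}{CR}

\title{Sharp concentration for the height gap\\ of planar Brownian motion and loop soups}
\author{Claude}
\date{Autonomous unpublished manuscript}

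\begin{document}
\maketitle

\begin{abstract}
Jego, Lupu and Qian showed that suitable averages of the Brownian occupation measure near the outer boundary converge in $L^1$ to $5/\pi$. We prove that, given the outer boundary of a Brownian loop, the variance of any average is comparable to the Green energy of the test function. This gives a necessary and sufficient condition for $L^2$ convergence and the optimal rate. It also gives an almost sure height gap for Brownian motion. The main step is the exact decay of correlations, which is exponential in the hyperbolic distance with exponent $(11-\sqrt{97})/2$. The results extend to loop soup clusters at every intensity up to the critical one.
\end{abstract}

\section{Introduction}

The outer boundary of planar Brownian motion is a curve of SLE$_{8/3}$ type \cite{LSW03}. Jego, Lupu and Qian \cite{JLQ} discovered that the occupation measure jumps by $5/\pi$ across it. They prove $L^1$ convergence of averages against test functions that approach the boundary and have uniformly integrable logarithmic energy. Their argument gives no rate. In this article we find the optimal class of test functions and the optimal rate, and we prove almost sure convergence.

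Brownian motion has generator $\frac12\Delta$, and $G_D$ is its Green's function in $D$. Let $\mu^{\rm loop}=\int_\C\d z\int_0^\infty(2\pi t^2)^{-1}\P^{t,z,z}\d t$ be the loop measure, where $\P^{t,z,z}$ is the bridge law. Fix $\theta\in[0,1/2]$ and define $\kappa\in[8/3,4]$ by $2\theta=(3\kappa-8)(6-\kappa)/(2\kappa)$.
\begin{itemize}
\item If $\theta=0$, let $\gamma$ be the outer boundary of a loop sampled from $\mu^{\rm loop}$, and $L$ the occupation measure of the loop.
\item If $\theta>0$, take a loop soup of intensity $\theta\mu^{\rm loop}$ in the unit disc. Let $\gamma$ be the outer boundary of the outermost cluster surrounding $0$, and $L$ the occupation measure of the loops touching $\gamma$.
\end{itemize}
Let $D$ be the domain enclosed by $\gamma$. Write $L(f)=\int_Df\d L$ and $\Gc(f)=\iint f(x)G_D(x,y)f(y)\d x\d y$, and set
\begin{equation}\label{E:const}
\lambda=\frac{(3\kappa-8)(6-\kappa)}{\kappa(4-\kappa)}\tan\frac{4\pi}\kappa,\qquad
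\beta=4-\frac{\sqrt{\kappa^2+56\kappa+16}-4}{\kappa}.
\end{equation}
By continuity, $\lambda=5/\pi$ at $\theta=0$ and $\lambda=\pi/2$ at $\theta=1/2$. The exponent $\beta$ increases from $(11-\sqrt{97})/2\approx0.5756$ at $\theta=0$ to $1$ at $\theta=1/2$.

\begin{theorem}\label{T:var}
There is $C=C(\theta)$ such that, for almost every $\gamma$ and every integrable $f:D\to\R$ with $\Gc(|f|)<\infty$,
\[
\E[L(f)\mid\gamma]=\lambda\int_Df,\qquad \frac{2\lambda}5\,\Gc(f)\le\Var(L(f)\mid\gamma)\le C\,\Gc(f).
\]
In particular, for such functions $f_\eps$ of integral one, $L(f_\eps)\to\lambda$ in $L^2(\P(\cdot\mid\gamma))$ if and only if $\Gc(f_\eps)\to0$.
\end{theorem}

Nonnegative functions satisfying \cite[Assumption 1.2]{JLQ} have $\Gc(f_\eps)\to0$. Indeed $G_D\le C\max(1,-\log|x-y|)$, and $G_D(x,y)\to0$ uniformly off the diagonal as $x\to\gamma$. The new condition also allows $f_\eps$ to collapse onto one boundary point: Hardy's inequality \cite{Anc} gives
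\begin{equation}\label{E:hardy}
\Gc(f)\le32\int_Df(x)^2\dist(x,\gamma)^2\d x,
\end{equation}
so the average over \emph{any} set $A$ within distance $\eps$ of $\gamma$ has variance at most $C\eps^2/|A|$. After mapping $D$ to the unit disc, the average over $\{|x|>1-\eps\}$ has standard deviation of order exactly $\sqrt\eps$.

Theorem \ref{T:var} rests on the next result, and on the inequality $\beta>1/2$. We write $d_D$ for the hyperbolic distance of curvature $-1$.

\begin{theorem}\label{T:cov}
There is a smooth function $K$ on $(0,\infty)$ such that, given $\gamma$, the covariance of $L$ has density $K(d_D(x,y))$. There is $c_\theta\in(0,\infty)$ such that
\[
K(d)\sim c_\theta e^{-\beta d}\qquad\text{as }d\to\infty.
\]
Moreover $K'(d)$ and $K''(d)$ are $O(e^{-\beta d})$.
\end{theorem}

Let $D_\eps=\{x\in D:\dist(x,\gamma)<\eps\}$.

\begin{theorem}\label{T:as}
Almost surely, for every open rectangle $Q$ with rational corners that meets $\gamma$,
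\[
\frac{L(Q\cap D_\eps)}{|Q\cap D_\eps|}\xrightarrow[\eps\to0]{}\lambda .
\]
The same holds, with $\lambda=5/\pi$, when $L$ is the occupation measure of a planar Brownian motion $(B_t)_{t\in[0,1]}$, $\gamma$ is its outer boundary and $D$ is the interior of its filled hull.
\end{theorem}

For the path $B$, which is not closed, we prove only this almost sure form. The conditional variance bounds concern loops and clusters. We do not prove a central limit theorem.

\paragraph{Earlier work on loop soups}
The mean in Theorem \ref{T:var} is not new. For $\theta=0$ it is computed in \cite{JLQ}, where its value for $\theta>0$ is posed as a question. Enguehard \cite[Theorem 1.4]{Eng} answered it by showing that the intensity of the boundary excursions is $\lambda/2$ times the excursion measure. At $\theta=1/2$ these excursions form a Poisson process of intensity $\pi/4$ \cite{QW19,QW18}, which gives the covariance $\pi G_D$. For $0<\theta<1/2$, a height gap was proved in \cite{JLQ23} for a different, signed field. To our knowledge, the convergence of boundary averages of $L$ is new in this range, and the decay of correlations is new for all $\theta<1/2$. The number $\sqrt{97}$ also appears in the dimension of the double points of the Brownian frontier \cite{KM}; we do not use this.

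\paragraph{Some proof ideas}
We wire only the half-line $(-\infty,w]$, as in \cite{Qian}. The covariance then solves a parabolic equation, obtained from an SLE martingale in the manner of \cite{Sch,BB}. For $\theta>0$ we account for the inner loops through conformal radii, as Enguehard does for the mean. Conformal restriction determines the solution at $w=-\infty$, and $K$ is its value at $w=+\infty$. We therefore solve the equation \emph{sideways}, with $w$ as the evolution variable. This is possible for analytic data, and Cauchy's method of majorants gives the sharp growth. The procedure is modelled on the transport of a degenerate field that defines Verlinde loop operators in conformal field theory \cite{AGGTV}, but no result of that theory is used.

\paragraph{Organisation of the paper}
\begin{itemize}
\item Section \ref{S:prelim} recalls the wired laws and proves two analytic lemmas.
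\item Section \ref{S:partial} derives the equation for the partially wired covariance.
\item Section \ref{S:proof} reduces Theorems \ref{T:var} and \ref{T:as} to Theorem \ref{T:cov}, and then proves the latter.
\end{itemize}

\section{Setup and preliminaries}\label{S:prelim}

Throughout,
\[
a=\frac4\kappa\in[1,\tfrac32],\qquad\nu=2a-2\in[0,1],\qquad h=\frac{6-\kappa}{2\kappa},\qquad\text{so that}\quad2\theta=\kappa h(1-\nu).
\]
We write $G=G_\Hb$ and $v_x=\Im x$. Thus $G=\frac1{2\pi}\log(1+Z)$, where $Z=4v_xv_y/|x-y|^2$. The Poisson kernel is $H_b(x)=v_x/(\pi|x-b|^2)$. Constants may depend on $\theta$.

\subsection{Wired laws}

A \emph{point process of Brownian excursions} is a random family of paths which, given their endpoints, are independent Brownian excursions in $\Hb$. We orient them at random and call $\xi_e,\xi_e'$ the endpoints of $e$. We use the following known facts.

\begin{proposition}\label{P:known}
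\begin{enumerate}
\item[(a)] Given $\gamma$, a conformal image in $\Hb$ of the loops touching $\gamma$ has a M\"obius invariant law $\P^{\rm wired}$ that does not depend on $\gamma$. Their excursions away from $\R$ form a point process of Brownian excursions.
\item[(b)] For each boundary arc $I$ there is a family $\Lambda_I$ of loops touching $I$, with M\"obius covariant law, whose excursions away from $I$ form a point process of Brownian excursions. Let $\Lambda$ be an independent soup of intensity $\theta$ in $\Hb$. The cluster of $\Lambda_I\cup\Lambda$ attached to $I$ is bounded by a chordal SLE$_\kappa$ curve $\eta$. Let $D_\eta$ be the component of $\Hb\setminus\eta$ adjacent to $I$. Given $\eta$, the loops touching $\partial D_\eta$ have law $\P^{\rm wired}$ in $D_\eta$, and the other loops form an independent soup in $\Hb\setminus\eta$.
\item[(c)] For $I=[0,1]$, the sum $\mathcal Q=\sum_e(\xi_e-\xi_e')^2$ satisfies $\E\mathcal Q=h$ and $\E\mathcal Q^2<\infty$.
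\end{enumerate}
\end{proposition}

For $\theta=0$, (a) and (b) are in \cite[Proposition 3.6]{Qian} and \cite[Section 3]{JLQ}. For $\theta>0$, see \cite[Theorem 1]{QW19}, \cite[Lemma 9]{QW18}, the main theorem of \cite{Qian} and \cite[Section 6]{JLQ23}. The family $\Lambda_I$ satisfies one-sided restriction with exponent $h$. This yields the two moment identities of \cite[Remark 6.6]{JLQ23}, recalled in \cite[Corollary 3.6]{JLQ}, which give (c) after a M\"obius change of variables.

A conformal map multiplies occupation measures by the squared modulus of its derivative. Hence all the correlation densities below are conformally invariant.

\subsection{Two lemmas on Cauchy problems}

In this subsection $z\in\C^2$, $\partial_j=\partial/\partial z_j$, and a prime is a derivative in $s$.

\begin{lemma}\label{L:volterra}
Let $U\subset\C^2$ be open. For $0\le s_1\le s\le s_*$, let $\mathcal X(s,s_1)$ be a first order differential operator in $z$, with coefficients holomorphic in $U$ and bounded by $M(s-s_1)$. If $u_0$ is bounded, and holomorphic in $z$, then
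\[
u(s)=u_0(s)+\int_0^s\mathcal X(s,s_1)u(s_1)\d s_1
\]
has a unique locally bounded solution that is holomorphic in $z\in U$. For compact $U'\subset U$ we have $\sup_{U'}|u|\le C\sup_U|u_0|$, where $C$ depends only on $M$, $s_*$ and $\dist(U',\partial U)$.
\end{lemma}

\begin{proof}
Apply Cauchy's estimate on $j$ nested neighbourhoods of $U'$. The $j$-th Picard iterate is at most $(Cj)^js_*^{2j}\sup|u_0|/(2j)!$, which is summable. The same bound gives uniqueness.
\end{proof}

Consider an equation $u''+c(s,z)u'=\mathcal X(s)u+f$ with $\mathcal X(s)$ of first order in $z$. An integrating factor puts it in the above form. So its Cauchy problem is uniquely solvable \emph{with no loss of domain in $z$}. If the coefficients are also holomorphic for $s$ in a convex domain, then so are the iterates and the solution.

For sharp bounds we use polydiscs with a fixed centre and decreasing $C^1$ radii $r_1(s),r_2(s)$. If $f$ has Taylor coefficients $f_{ij}$ at the centre, put $\|f\|_s=\sum|f_{ij}|r_1(s)^ir_2(s)^j$. This norm dominates the supremum on the polydisc. It is at most $121$ times the supremum on the \emph{enlarged} polydisc, whose radii are multiplied by $11/10$.

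\begin{lemma}\label{L:majorant}
Let $\Re b>0$ and $k\ge\sup_{s>0}|1-e^{-bs}|/|b|$. Suppose that
\[
g''+bg'=c_1\partial_1g+c_2\partial_2g+c_3g+c_4g'+f,
\]
all functions being holomorphic near the closed polydisc at time $s$. If $-r_j'\ge k\|c_j\|_s$ for $j=1,2$, then
\[
\|g(s)\|_s+\|g'(s)\|_s\le C_k\Big(\|g(0)\|_0+\|g'(0)\|_0+\int_0^s\|f\|\Big)\exp\int_0^s\big(k\|c_3\|+\|c_4\|\big).
\]
\end{lemma}

\begin{proof}
Let $F$ be the right hand side of the equation. Write $[f]$ for the series with coefficients $|f_{ij}|$, and set $E(s)=[g(0)]+k[g'(0)]+k\int_0^s[F]$. By Duhamel's formula, $[g]\le E$ and $[g']\le E/k$ coefficientwise. Therefore
\[
\partial_sE\le k[c_1]\partial_1E+k[c_2]\partial_2E+(k[c_3]+[c_4])E+k[f].
\]
Differentiate $E(s,r_1(s),r_2(s))$ in $s$. The decrease of the radii absorbs the first two terms, and Gr\"onwall's lemma concludes.
\end{proof}

\section{Wiring a portion of the boundary}\label{S:partial}

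\subsection{Correlation functions}

For an excursion $e$, put
\[
k_e(x,y)=2\pi(\xi_e-\xi_e')^2H_{\xi_e}(x)H_{\xi_e'}(y).
\]
Given the endpoints, $e$ is a Doob transform of Brownian motion. Its occupation measure has mean density $k_e(x,x)$ and two-point density $G(x,y)(k_e(x,y)+k_e(y,x))$. So a point process of excursions has mean density $\E\sum_ek_e(x,x)$ and two-point density
\begin{equation}\label{E:two}
G(x,y)\,\E\sum_e\big(k_e(x,y)+k_e(y,x)\big)+N(x,y),\qquad N(x,y)=\E\sum_{e\ne e'}k_e(x,x)k_{e'}(y,y).
\end{equation}

From now on $I=(-\infty,w]$. Put $x-w=r_xe^{i\varphi_x}$, and similarly for $y$. The occupation measure $L_I$ of $\Lambda_I$ has a mean density $\Phi(\varphi_x)$ and a covariance density $V(w;x,y)$, both invariant under real translations and dilations. For $w<0$, the map $z\mapsto w/z$ sends $[0,1]$ to $I$. In terms of the endpoints $\xi,\xi'$ for the arc $[0,1]$,
\begin{equation}\label{E:ke}
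k_e(x,y)=\frac2\pi\,\frac{(\xi-\xi')^2}{w^2}\,\frac{v_xv_y}{|1-\xi x/w|^2\,|1-\xi'y/w|^2}.
\end{equation}
By Proposition \ref{P:known}(c), $\Phi$ and $V$ are finite and real analytic for $x\ne y$. They are also analytic in $1/w$ at $w=-\infty$, where
\begin{equation}\label{E:infty}
\Phi=\frac{2h}\pi\frac{v_x^2}{w^2}+O(|w|^{-3}),\qquad V=\frac{4h}\pi\frac{v_xv_y}{w^2}\,G+O(|w|^{-3}).
\end{equation}

Let $G_\eta=G_{\Hb\setminus\eta}$, let $d_\eta$ be the hyperbolic distance in $D_\eta$, and define
\[
\ell(x)=\frac\theta\pi\log\frac{\CR(x,\Hb)}{\CR(x,\Hb\setminus\eta)}\ge0,
\]
where $\CR$ is the conformal radius. We have $\P(\dist(x,\eta)\le rv_x)\le Cr^{1-\kappa/8}$ by \cite{Bef}. So every moment of $\ell(x)$ is bounded uniformly in $x$ and $w$.

\begin{lemma}\label{L:decomp}
Under $\P^{\rm wired}$, the occupation measure has a finite constant mean density $\lambda_0$. Its covariance density is
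\begin{equation}\label{E:K}
K(d_\Hb(x,y))=2\lambda_0G(x,y)+N(x,y)-\lambda_0^2,
\end{equation}
with $N$ smooth and bounded on $\Hb\times\Hb$. Setting $X(x)=\lambda_0\one_{x\in D_\eta}-\ell(x)$, we have $\Phi(\varphi_x)=\E X(x)$ and
\begin{equation}\label{E:forward}
V+\theta G^2=\Cov(X(x),X(y))+\E\big[\one_{x,y\in D_\eta}K(d_\eta(x,y))\big]+\theta\,\E\big[G_\eta(x,y)^2\big].
\end{equation}
As $w\to+\infty$, $\Phi\to\lambda_0$ and $V\to K(d_\Hb(x,y))$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be bounded with compact support. Take the occupation measure of the loops of $\Lambda$ of duration at least $\eps$, test it against $f$, and subtract its mean. By the Poisson variance formula this converges in $L^2$ to a variable $Y(f)$ of variance $\theta\iint fG^2f$. Define $Y_\eta(f)$ likewise, given $\eta$, from the soup in $\Hb\setminus\eta$.

The subtracted means have densities $\theta\int_\eps^\infty p_\Hb(t,x,x)\d t$ and $\theta\int_\eps^\infty p_{\Hb\setminus\eta}(t,x,x)\d t$, in terms of heat kernels. Their difference increases to $\ell(x)$. If $L_\eta$ is the occupation measure of the loops touching $\partial D_\eta$, Proposition \ref{P:known}(b) therefore gives
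\begin{equation}\label{E:mass}
L_I(f)+Y(f)=L_\eta(f)+Y_\eta(f)-\int f\ell .
\end{equation}
In particular $L_\eta(f)\in L^2$. So under $\P^{\rm wired}$ the occupation time of some disc is square integrable. By Jensen's and Harnack's inequalities, so is $\sum_ek_e(x,x)$, whose law does not depend on $x$. This gives $\lambda_0<\infty$ and bounds $N$. Each derivative of $k_e(x,x)$ is locally bounded by a constant times $k_e(x,x)$, so $N$ is smooth.

By M\"obius invariance, the intensity of the endpoints is a multiple of $\d\xi\d\xi'/(\xi-\xi')^2$. Hence, for $F\ge0$,
\begin{equation}\label{E:intensity}
\E^{\rm wired}\sum_eF(\xi_e,\xi_e')k_e(x,y)=\lambda_0\iint F(\xi,\xi')H_\xi(x)H_{\xi'}(y)\d\xi\d\xi'.
\end{equation}
Together with \eqref{E:two} this proves \eqref{E:K}.

The two terms on the left of \eqref{E:mass} are independent. On the right, $L_\eta$ and $Y_\eta$ are independent given $\eta$. Taking means and covariances gives the two identities almost everywhere, and both sides are continuous for $x\ne y$. As $w\to+\infty$, the curve $\eta$ leaves every bounded set in probability. The limits follow from the moment bounds on $\ell$ and from $|K(d_\eta)|\le C(1+G)$.
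\end{proof}

\subsection{First moment}

Let $g_t$ be the Loewner flow of $\eta$, with driving function $W_t$. The generator of $(W_t,g_t(x),g_t(y))$ is
\[
\Lc=\frac\kappa2\partial_w^2+\sum_{z\in\{x,y\}}\Big(\frac2{z-w}\partial_z+\frac2{\bar z-w}\partial_{\bar z}\Big).
\]
With $s_x=\sin\varphi_x$ and $c_x=\cos\varphi_x$, we have
\begin{equation}\label{E:ito}
\partial_w\varphi_x=\frac{s_x}{r_x},\qquad\Lc f(\varphi_x)=\frac\kappa{2r_x^2}\big(s_x^2f''-\nu s_xc_xf'\big),\qquad\Lc G=-\frac4\pi\frac{s_xs_y}{r_xr_y}.
\end{equation}
Define $\ell_t(x)$ like $\ell(x)$, with $\eta[0,t]$ in place of $\eta$. It increases at rate $4\theta s_x^2/(\pi r_x^2)$, evaluated along the flow. By the Markov property of SLE,
\[
M_t^x=\E[X(x)\mid\eta[0,t]]=\Phi(\arg(g_t(x)-W_t))-\ell_t(x).
\]
It\^o's formula gives $\Phi''-\nu\cot\varphi\,\Phi'=\frac{4h}\pi(1-\nu)$. By \eqref{E:infty}, $\Phi'\sim\frac{4h}\pi\varphi$ at $0$. Hence $\Phi'=\frac{4h}\pi A$, where
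\begin{equation}\label{E:A}
A(\varphi)=(1-\nu)\sin^\nu\varphi\int_0^\varphi\sin^{-\nu}u\d u\quad(A=\sin\text{ if }\nu=1),\qquad A'=\nu A\cot\varphi+1-\nu.
\end{equation}
The symmetry $\varphi\mapsto\pi-\varphi$ and the reflection formula for the Gamma function yield
\[
\lambda_0=\frac{4h}\pi\int_0^\pi A=\frac{2h}\pi(1-\nu)\int_0^\pi\sin^\nu\int_0^\pi\sin^{-\nu}=4h(1-\nu)\frac{\tan(\pi\nu/2)}\nu=\lambda.
\]
For $\nu=1$ the first integral gives $5/\pi$ directly.

Put $\tilde A=\sin\varphi-A\cos\varphi$. The functions $A$ and $\tilde A$ are odd and holomorphic in $|\Re\varphi|<\pi$, and
\begin{equation}\label{E:Aasy}
A\sim\varphi,\quad\tilde A\sim\frac{\varphi^3}{3-\nu}\quad(\varphi\to0);\qquad A,\tilde A=O(|\pi-\varphi|^\nu)\quad(\varphi\to\pi).
\end{equation}

\subsection{The equation for the covariance}

We subtract from $V$ a term chosen to cancel its leading behaviour near the free boundary. With $A_x=A(\varphi_x)$, let
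\[
R=V-\frac{4h}\pi A_xA_yG.
\]

\begin{proposition}\label{P:pde}
For $x\ne y$ we have $\Lc R=S$, where
\begin{equation}\label{E:S}
S=\frac{4h\kappa\nu}\pi\bigg\{\frac{A_xA_y|x-y|^2}{4\pi r_x^2r_y^2}\Big[\Big(1+\frac Z2\Big)\log(1+Z)-Z\Big]+(1-\nu)\frac{\tilde A_x\tilde A_yG}{r_xr_y}\bigg\}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{E:forward} and the Markov property, $M_t^xM_t^y+(V+\theta G^2)(W_t;g_t(x),g_t(y))$ is the conditional expectation of
\[
X(x)X(y)+\one_{x,y\in D_\eta}K(d_\eta)+\theta G_\eta^2.
\]
Hence $\Lc(V+\theta G^2)=-\kappa\,\partial_w\Phi(\varphi_x)\,\partial_w\Phi(\varphi_y)$. By \eqref{E:ito} and \eqref{E:A}, $\Lc A_x=-\kappa\nu A_x/(2r_x^2)$. Using also $2\theta=\kappa h(1-\nu)$ and $4\kappa h-4=\kappa\nu$, we get
\[
\frac\pi{4h\kappa}\Lc R=\frac{s_xs_y}{r_xr_y}\Big[(1-\nu-A_x'A_y')G-\frac\nu\pi A_xA_y\Big]+\frac\nu2\,\frac{r_x^2+r_y^2}{r_x^2r_y^2}A_xA_yG.
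\]
Now insert $r_x^2+r_y^2=|x-y|^2+2r_xr_y\cos(\varphi_x-\varphi_y)$ and the following consequence of \eqref{E:A}:
\[
s_xs_y(1-\nu-A_x'A_y')+\nu A_xA_y\cos(\varphi_x-\varphi_y)=\nu(1-\nu)\tilde A_x\tilde A_y+\nu A_xA_ys_xs_y.
\]
Since $r_xs_x\,r_ys_y=v_xv_y=Z|x-y|^2/4$, this gives \eqref{E:S}.
\end{proof}

We use translations and dilations to set $x=e^{i\alpha}$ and $y=iv$, and view $R$ as a function of $(w,v,\alpha)$. Let
\[
q=\frac{v^2+xw}{x(x-w)},\qquad p=\Re q,\qquad\tilde p=\Im q.
\]
To preserve this normalisation, subtract the affine field $z\mapsto2(pz-w)/(v^2+w^2)$ from the Loewner vector field. The equation becomes
\begin{equation}\label{E:pde}
(v^2+w^2)R_{ww}+a(1-p)wR_w-a(1+p)vR_v+a\tilde pR_\alpha=\Sigma,\qquad\Sigma=\tfrac a2(v^2+w^2)S.
\end{equation}
All these expressions extend to complex $(w,v,\alpha)$ upon replacing $\bar x$ by $e^{-i\alpha}$ and $\bar y$ by $-iv$. Note that $\tilde p$ is odd in $\alpha$.

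\begin{lemma}\label{L:four}
There is $\alpha_1\in(0,1/10)$ such that $R$ is holomorphic near every point with $w\in[-\infty,0)$, $|v|<\min(|w|/2,\alpha_1)$ and $|\alpha|<\alpha_1$, and is divisible there by $\alpha^4v^4$. If $\theta=1/2$, then $R=0$.
\end{lemma}

\begin{proof}
Holomorphy follows from \eqref{E:two} and \eqref{E:ke}. By \eqref{E:infty}, $R=\sum_{j\ge3}R^{(j)}(v,\alpha)w^{-j}$ near $w=-\infty$. There $1+p$ and $\tilde p$ are $O(1/w)$. So \eqref{E:pde} expresses $j(j-1-\nu)R^{(j)}$ in terms of a coefficient of $\Sigma$ and of the $R^{(i)}$ with $i<j$, through operators that preserve divisibility by $\alpha^4v^4$.

The square bracket in \eqref{E:S} is $Z^3/12+O(Z^4)$. Hence $\Sigma$ is divisible by $\alpha^4v^4$, by \eqref{E:Aasy}. Since $j(j-1-\nu)\ne0$ for $j\ge3$, induction and analytic continuation prove the claim for $R$. If $\nu=0$, then $\Sigma=0$ and the same induction gives $R=0$.
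\end{proof}

\section{Proof of Theorems \ref{T:var}, \ref{T:cov} and \ref{T:as}}\label{S:proof}

\subsection{Reduction}

\begin{proof}[Proof of Theorem \ref{T:var}, assuming Theorem \ref{T:cov}]
The mean was found in Section \ref{S:partial}. By conformal invariance we work in $\Hb$. Since $|K|\le C(1+G)$, approximation lets us assume $f\in C_c^\infty(\Hb)$.

\emph{Upper bound.} By \eqref{E:K}, $K=2\lambda G+N_0$ with $N_0$ smooth. Let $M=-\frac12\Delta_{\rm hyp}N_0$. Theorem \ref{T:cov} gives $|N_0|+|M|\le Ce^{-\beta d}$, where $d=d_\Hb(x,y)$. We view these kernels as operators on $L^2(v_y^{-2}\d y)$.

We have $e^{-d_\Hb(i,y)}\asymp v_y/(1+|y|^2)$ and $\beta>1/2$. By scaling,
\[
\int e^{-\beta d_\Hb(x,y)}v_y^{1/2}\,v_y^{-2}\d y=Cv_x^{1/2}<\infty .
\]
By Schur's test $M$ is bounded, and likewise $G$. The kernels $N_0$ and $GM$ solve the same Poisson equation and vanish at infinity, so they are equal. In particular $GM$ is symmetric, so $M$ commutes with the nonnegative operator $G$. For $F=v_x^2f$ this gives
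\[
\iint fN_0f=\langle G^{1/2}F,MG^{1/2}F\rangle\le\|M\|\,\Gc(f).
\]

\emph{Lower bound.} Let $u_b=H_b^{-1}\int G(\cdot,y)f(y)H_b(y)\d y$. This is the expected integral of $f$ along Brownian motion conditioned to exit at $b$. By It\^o's formula, the integral of $f$ along $e$ has variance $\int|\nabla u_{\xi_e'}|^2k_e(x,x)\d x$ given the endpoints. The excursions are conditionally independent, so \eqref{E:intensity} gives
\[
\Var L(f)\ge\lambda\int_\R\int_\Hb H_b|\nabla u_b|^2\d x\d b.
\]
We have $-\frac12\operatorname{div}(H_b^2\nabla u_b)=fH_b^2$ and $\int H_b\d b=1$. Thus, for $g\in C_c^\infty(\Hb)$,
\[
\int fg=\frac12\int_\R\int_\Hb H_b\nabla u_b\cdot(\nabla g-g\nabla\log H_b)\d x\d b.
\]
Moreover $|\nabla\log H_b|=1/v_x$ and $\int\nabla H_b\d b=0$. The Cauchy--Schwarz and Hardy inequalities yield
\[
\Big(\int fg\Big)^2\le\frac{\Var L(f)}{4\lambda}\int\Big(|\nabla g|^2+\frac{g^2}{v_x^2}\Big)\le\frac{5\Var L(f)}{4\lambda}\int|\nabla g|^2.
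\]
We conclude from $\Gc(f)=2\sup_g(\int fg)^2/\int|\nabla g|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:as}, assuming Theorem \ref{T:var}]
Write $A_\eps=Q\cap D_\eps$. If $Q$ meets $\gamma$, it contains a disc in $D$ and a disc in the exterior. Parallel segments from the first disc to the second cross $\gamma$, so $|A_\eps|\ge c\eps$. It therefore suffices to prove that, almost surely, for every rational rectangle,
\begin{equation}\label{E:add}
L(A_\eps)-\lambda|A_\eps|=o(|A_\eps|+\eps).
\end{equation}

\emph{Loops and clusters.} Condition on $\gamma$, fix $u>0$, and define $\eps_j$ by $|A_{\eps_j}|+\eps_j=(1+u)^{-j}$. By \eqref{E:hardy}, $\Var L(A_{\eps_j})\le C(1+u)^{-3j}$. The Borel--Cantelli lemma gives \eqref{E:add} along $(\eps_j)$. Use monotonicity between consecutive $\eps_j$, and let $u\to0$.

\emph{Closing the Brownian path.} We adapt the absolute continuity argument of \cite[Section 4.1]{JLQ}. Let $\mathcal H$ be the filled hull of $B[0,1]$ and $U$ its complement. The Riemann map from the disc onto $U\cup\{\infty\}$ sending $0$ to $\infty$ has a continuous boundary function $\Gamma$.

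Almost surely $B_1\in D$, and for small rational $s$ the path $B[s,1]$ has hull $\mathcal H$ while $B[0,s]\subset D$. Join $B_1$ to $B_s$ by a Brownian bridge of independent exponential duration. The law of the resulting loop is absolutely continuous with respect to $\mu^{\rm loop}$. So this loop satisfies \eqref{E:add}, and its outer boundary is a Jordan curve. A sequence of conditionally independent such bridges is almost surely dense among paths from $B_1$ to $B_s$, up to parametrisation.

For a point $\mathsf p$ of the circle, the image of the radius ending at $\mathsf p$ is a simple arc, and does not separate the plane. One of the bridges thus avoids it. The corresponding loop agrees with $B$ near $\Gamma(\mathsf p)$, and its exterior contains a neighbourhood in $U$ of the prime end $\mathsf p$. Since its outer boundary is a Jordan curve, $\Gamma$ is injective near $\mathsf p$.

Consequently each $z\in\gamma$ has finitely many preimages $\mathsf p_1,\dots,\mathsf p_k$. Let $\gamma^i$ and $D^i\supset D$ be the outer boundaries and interiors of the associated loops. Choose small disjoint closed arcs $J_i$ around the $\mathsf p_i$. In a small disc around $z$ we have $\gamma=\bigcup_i\Gamma(J_i)$ and $\gamma^i=\Gamma(J_i)$.

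Let $\mathcal N_\eps$ be the set of points of a smaller disc that are within $\eps$ of two different $\Gamma(J_i)$. In that smaller disc and for small $\eps$,
\begin{equation}\label{E:patch}
\one_{D_\eps}=\sum_i\one_{D^i_\eps}\qquad\text{outside }\mathcal N_\eps.
\end{equation}
Indeed, suppose that $x\in D^i_\eps\setminus(\mathcal N_\eps\cup D)$. The shortest segment from $x$ to $\gamma^i$ lies in $U\cap D^i$ and ends at a prime end in $J_i$. This is impossible, because near $J_i$ the set $U$ is exterior to $\gamma^i$.

Cover $\gamma$ by finitely many of the smaller discs, and subdivide $Q$ into small rational rectangles. By \eqref{E:patch}, it remains to show that $|\mathcal N_\eps|+L(\mathcal N_\eps)=o(\eps)$.

\emph{Near-cut points.} Follow the forward and the backward path from $B_t$. An \emph{attempt} starts whenever one of them, having visited the closed $\eps$-disc around $B_t$, reaches distance $2\eps$. It \emph{succeeds} if it reaches distance $r$ before returning to that disc, and we then stop it. Let $\mathcal T(\eps,r)$ be the set of $t\in[0,1]$ with two disjoint successful attempts.

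Given the past, the starting point of an attempt has bounded density with respect to the uniform law on its circle. The Brownian intersection exponent is $5/4$ \cite{LSW01}. So two given attempts are successful and disjoint with probability at most $\eps^{5/4+o(1)}$. Each attempt has probability at least $c/|\log\eps|$ of not returning in unit time, so there are at most $|\log\eps|^3$ attempts outside an event of probability $O(\eps^2)$. Hence $\E|\mathcal T(\eps,r)|\le\eps^{5/4+o(1)}$. Almost surely, $|\mathcal T(\eps,r)|\le\eps^{6/5}$ for each rational $r$ and all small dyadic $\eps$.

For $i\ne j$, take two radii that separate $J_i$ from $J_j$ and whose images end at distinct points $z_1,z_2\ne z$. We may assume that our discs around $z$ stay at positive distance from these images. Let $x$ be within $\eps$ of $\Gamma(J_i)$ and of $\Gamma(J_j)$, let $|B_t-x|<2\eps$, and let $\eps'\in[4\eps,8\eps)$ be dyadic. No arc in $\mathcal H$ joins $z_1$ to $z_2$ while avoiding the closed $\eps'$-disc around $B_t$. Otherwise that arc and the two images would form a Jordan curve avoiding the disc, with points of the disc on both sides. Since $B$ visits $z_1$ and $z_2$, it follows that $t\in\mathcal T(\eps',r)$, for some $r>0$ independent of $\eps$.

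Thus $B$ spends time $O(\eps^{6/5})$ within $2\eps$ of $\mathcal N_\eps$. By L\'evy's modulus of continuity, it spends time at least $\eps^2|\log\eps|^{-2}$ within $2\eps$ of each point of $\mathcal N_\eps$. A maximal $4\eps$-separated subset of $\mathcal N_\eps$ then gives $|\mathcal N_\eps|=O(\eps^{6/5}|\log\eps|^2)$, which concludes the proof.
\end{proof}

\subsection{Second moment -- Proof of Theorem \ref{T:cov}}

If $\theta=1/2$, Lemmas \ref{L:decomp} and \ref{L:four} give $K=\pi G\sim2e^{-d}$. Assume from now on that $\nu>0$. Then $A(\pi)=0$, so
\begin{equation}\label{E:limit}
\lim_{w\to+\infty}R(w,v,\alpha)=K(d),\qquad\cosh d=\frac{1+v^2}{2v\sin\alpha}.
\end{equation}
We let $v\to0$ and follow the solution of \eqref{E:pde} as $w$ passes first $y$ and then $x$.

Let $\sigma$ be the positive root of $\sigma^2-(a-1)\sigma=4a$, and put
\[
\delta=\sigma-2,\quad m=4-\sigma,\quad\rho=\sigma-1-\nu,\quad b_1=2\sigma+1-a=\sqrt{a^2+14a+1},\quad b_2=\sigma+\rho.
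\]
For $1<a\le3/2$ one checks that
\begin{equation}\label{E:exp}
0<\delta<1,\qquad\rho>0,\qquad\beta=m-\rho=1+\nu-2\delta<1,\qquad b_1\ge3a,\qquad b_2=4-\beta>2a.
\end{equation}

\medskip\noindent\textbf{Step 1. Approaching $y$.}
Write $w=-w_0e^{-\zeta}$ with $w_0$ small. The coefficients of \eqref{E:pde} are holomorphic for $\Re\zeta>-1$, $|v|<|w|/2$ and $|\alpha|<\alpha_1$. By Lemma \ref{L:volterra}, applied on vertical strips in $\zeta$, the function $R$ continues holomorphically to this region. It remains divisible by $\alpha^4v^4$. In this region $p,\tilde p=O(|w|)$, and $\Sigma=O(|v|^4|w|^{-2})$ by \eqref{E:S} and \eqref{E:Aasy}.

Define $g$ by $R=v^4(-w)^{-\sigma}g$. By the choice of $\sigma$, equation \eqref{E:pde} reads
\begin{equation}\label{E:in}
g_{\zeta\zeta}+b_1g_\zeta=(a+e_1)vg_v+e_2g_\alpha+e_3g+e_4g_\zeta+f,
\end{equation}
with holomorphic $e_j=O(|w|+|v/w|^2)$ and $f=O(|w|^\delta)$.

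Apply Lemma \ref{L:majorant} along the ray $\zeta=\omega s$, where $\Re\omega=1$ and $|\omega|\le7/5$. Thus $b=\omega b_1$, and we may take $k=2/(|\omega|b_1)$. Use polydiscs in $(v,\alpha)$ centred at $0$, with $r_1=|w|^{21/20}$. Then $\|e_j\|=O(|w|^{1/10})$, which has a small integral in $s$. The condition on $r_1$ holds for small $w_0$, because
\[
k|\omega|^2(a+\|e_1\|)\le\tfrac{14}{15}(1+\|e_1\|)<\tfrac{21}{20}.
\]
We can let $r_2$ decrease from $\alpha_1/2$ while staying above $\alpha_1/4$. Hence $g$ and $g_\zeta$ are bounded for $|\zeta|\le\frac75\Re\zeta$, $|v|\le|w|^{21/20}$ and $|\alpha|\le\alpha_1/4$.

At $v=0$ and for $|\alpha|\le\alpha_1/8$, the right hand side of \eqref{E:in} is now $O(|w|^\delta)$, by Cauchy's estimate. Since $b_1>\delta$, we get $g_\zeta=O(|w|^\delta)$ there. So $g(\zeta,0,\alpha)$ converges in the whole sector to a holomorphic function $\Theta(\alpha)$. By Schwarz's lemma in $v$,
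\begin{equation}\label{E:step1}
|g-\Theta(\alpha)|+|g_\zeta|\le C\big(|w|^\delta+|v|\,|w|^{-21/20}\big)
\end{equation}
for $|\zeta|\le\frac75\Re\zeta$, $|v|\le|w|^{21/20}$ and $|\alpha|\le\alpha_1/8$.

\medskip\noindent\textbf{Step 2. The amplitude $\Theta$ is not zero.}
For $w<0$, let $F(w)$ and $S_*(w)$ be the coefficients of $\alpha^4v^4$ in $R$ and in $\frac a2S$. By \eqref{E:S} and \eqref{E:Aasy}, $S_*>0$. At $v=0$ we have $p=w/(1-w)+O(\alpha^2)$ and $\tilde p=-w\alpha/(1-w)^2+O(\alpha^3)$. Thus \eqref{E:pde} and Lemma \ref{L:four} give
\[
(\mu F')'=\mu\Big(\frac{4aF}{w^2(1-w)^2}+S_*\Big),\qquad\mu=(w^2-w)^a.
\]
Let $\chi$ be the solution of the homogeneous equation with $\chi\sim|w|^{\sigma+1-a}$ as $w\to0^-$. The potential is positive, so $\chi>0$ on $(-\infty,0)$. At $-\infty$, both $\chi$ and $\mu\chi'$ are bounded, while $F=O(|w|^{-3})$ and $\mu F'=O(|w|^{2a-4})$.

The Wronskian $\mu(F'\chi-F\chi')$ therefore vanishes at $-\infty$, and its derivative is $\mu\chi S_*>0$. By \eqref{E:step1}, its limit at $0$ is $b_1\Theta_4$, where $\Theta(\alpha)=\Theta_4\alpha^4+O(\alpha^5)$. Hence $\Theta_4>0$. Fix $\alpha_0\in(0,\alpha_1/16)$ with $\Theta(\alpha_0)>0$.

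\medskip\noindent\textbf{Step 3. Passing $y$.}
In the coordinates $v=e^\tau$, $w=e^\tau\sinh t$, equation \eqref{E:pde} becomes
\begin{equation}\label{E:ttau}
R_{tt}+(1+\nu)\tanh t\,R_t=a(1+p)R_\tau-a\tilde pR_\alpha+\Sigma.
\end{equation}
We keep $t$ real and let $(\tau,\alpha)$ be complex. Note that $\varphi_y$ depends only on $t$, and $r_y=v\cosh t$.

Let $\psi$ be the solution of
\[
\psi''+(1+\nu)\tanh t\,\psi'=am\psi,\qquad\psi=|\sinh t|^{-\sigma}(1+O(e^{2t}))\quad(t\to-\infty).
\]
The exponents of this equation are $\sigma,-\rho$ at $-\infty$ and $\rho,-\sigma$ at $+\infty$. Since $am>0$, the function $\psi$ stays positive and increasing. So $\psi=\psi_+e^{\rho t}(1+O(e^{-2t}))$ at $+\infty$, with $\psi_+>0$. These expansions can be differentiated, and
\[
b(t):=2\psi'/\psi+(1+\nu)\tanh t=b_2+O(e^{-2|t|}).
\]
Define $u$ by $R=e^{m\tau}\psi(t)(\Theta(\alpha)+u)$. Then
\begin{equation}\label{E:out}
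u_{tt}+b_2u_t=a(1+p)u_\tau-a\tilde pu_\alpha+amp\,u+(b_2-b(t))u_t+f,\qquad f=\frac\Sigma{e^{m\tau}\psi}+amp\,\Theta-a\tilde p\,\Theta'.
\end{equation}

Fix a large $T$, let $n\to\infty$, and put $t_1=n-T$. For $t\in[-n/10,t_1]$, use polydiscs in $(\tau,\alpha)$ centred at $(-n,\alpha_0)$, with radii
\[
r_1(t)=\frac{t_1-t}2+\frac{\alpha_0}{16},\qquad r_2(t)=\frac{\alpha_0}{16}\big(2-e^{-(t_1-t)/4}\big).
\]
In this step constants do not depend on $T$ or $n$. On the enlarged polydiscs $|v|\le Ce^{-n+0.55(t_1-t)}$. Treating $t\ge0$ and $t<0$ separately, we get
\[
|v|\cosh t\le\epsilon(t):=Ce^{-(n-t)/4}.
\]
So $v$ and $w$ are small, the coefficients are holomorphic, and $p,\tilde p=O(\epsilon(t))$. By \eqref{E:S} and \eqref{E:Aasy}, $\Sigma=O(|v|^2e^{2t})$ for $t<0$ and $\Sigma=O(|v|^2e^{(1-\nu)t})$ for $t\ge0$. Since $2-m=\delta$, this gives $\|f\|_t\le C\epsilon(t)^\delta$.

At the initial time $t=-n/10$, the enlarged polydisc has $|\tau+n|\le0.61n$. So $\zeta$ lies within $0.61n$ of a real point $0.9n+O(1)$. This disc is inside the sector of Step 1, because $0.61/0.9<\sqrt{24}/7$. On it,
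\[
|w|\le Ce^{-0.29n},\qquad|v|\,|w|^{-21/20}\le Ce^{-0.1n+1.51n/20}.
\]
By \eqref{E:step1}, $\|u\|+\|u_t\|\to0$ at the initial time as $n\to\infty$.

Lemma \ref{L:volterra} continues $R$ to the enlarged polydiscs for all $t\le t_1$. By uniqueness, the continuation agrees with the original $R$ near the real centre. Now apply Lemma \ref{L:majorant} with $k=1/b_2$. Since $a/b_2<1/2$, the conditions on both radii hold when $T$ is large. We obtain
\begin{equation}\label{E:step3}
\|u(t)\|_t+\|u_t(t)\|_t\le Ce^{-\delta(n-t)/4}+o(1),\qquad-n/10\le t\le t_1.
\end{equation}
Fix $T$ so large that $Ce^{-\delta T/4}<\Theta(\alpha_0)/2$. As $\beta=m-\rho$, the functions $R$ and $R_t$ are $O(e^{-\beta n})$ on the polydisc at time $t_1$. At its centre,
\begin{equation}\label{E:positive}
\liminf_{n\to\infty}e^{\beta n}R\big|_{(t,\tau,\alpha)=(t_1,-n,\alpha_0)}>0.
\end{equation}

\medskip\noindent\textbf{Step 4. Passing $x$.}
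Let $t\ge t_1$, $|\tau+n|<\alpha_0/16$ and $|\alpha-\alpha_0|<\alpha_0/16$. Then $|e^{\pm i\alpha}-w|\ge c(1+|w|)$ and $0<\Re\varphi_x<\pi$. So the coefficients of \eqref{E:ttau} are holomorphic. From $1+q=(x^2+v^2)/(x(x-w))$, \eqref{E:S} and \eqref{E:exp},
\[
1+p,\ \tilde p=O(e^{-(t-t_1)}),\qquad\Sigma=O(e^{-n-\nu t})=O\big(e^{-(\beta+2\delta)n}e^{-\nu(t-t_1)}\big).
\]
The Duhamel kernel of the left hand side of \eqref{E:ttau} is
\[
\int_{t'}^t\Big(\frac{\cosh t'}{\cosh t''}\Big)^{1+\nu}\d t''\le C\big(1-e^{-(t-t')}\big).
\]
Change variables to $s=1-e^{-(t-t_1)/2}\in[0,1)$. The integral equation for $R$ then has the form required by Lemma \ref{L:volterra}, with $M$ independent of $n$ and $u_0=O(e^{-\beta n})$. Hence $R=O(e^{-\beta n})$ for all $t\ge t_1$ on smaller polydiscs. Inserting this in \eqref{E:ttau} gives
\begin{equation}\label{E:tail}
R_t=O\big(e^{-\beta n}e^{-\nu(t-t_1)}\big).
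\end{equation}
Thus $R$ converges as $t\to\infty$ to a holomorphic function of $(\tau,\alpha)$ that is $O(e^{-\beta n})$ on a polydisc of fixed size. By \eqref{E:limit} this function is $K(d)$, with $d=-\tau-\log\sin\alpha+O(e^{2\tau})$. Cauchy's estimate shows that $K$, $K'$ and $K''$ are $O(e^{-\beta d})$.

\medskip\noindent\textbf{Step 5. Convergence of $e^{\beta d}K(d)$.}
Put $R_n(s,\tau,\alpha)=e^{\beta n}R(n+s,\tau-n,\alpha)$, in the coordinates of \eqref{E:ttau}. The radii in Step 3 depend only on $s=t-n$. By Steps 3 and 4 and Montel's theorem, the family $(R_n)$ is precompact together with its derivatives. Every subsequential limit solves \eqref{E:ttau} with
\[
\tanh t\text{ replaced by }1,\qquad v=0,\qquad w=e^{s+\tau}/2,\qquad\Sigma=0.
\]
Divide the difference of two limits by $e^{m\tau+\rho s}$. The quotient solves \eqref{E:out} with $b(t)=b_2$ and $f=0$. By \eqref{E:step3}, its norm and that of its $s$-derivative tend to $0$ as $s\to-\infty$.

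Reduce both radii by $\alpha_0/32$ and apply Lemma \ref{L:majorant} from an initial time tending to $-\infty$. The two limits agree for $s\le-T$, and then for all $s$ by Lemma \ref{L:volterra}. So $R_n$ converges. By \eqref{E:tail} we can exchange this limit with $s\to+\infty$. Hence $e^{\beta d}K(d)$ has a finite limit $c_\theta$.

\medskip\noindent\textbf{Step 6. Positivity of $c_\theta$.}
Consider the real configuration in \eqref{E:positive}. There $w\to e^{-T}/2$, and $\pi-\varphi_y$ and $G$ are $O(e^{-n})$. The variable $\lambda-X(y)$ is nonnegative and has bounded moments of every order. Its mean is $\lambda-\Phi(\varphi_y)=O(e^{-(1+\nu)n})$. By H\"older's inequality, $\Cov(X(x),X(y))=O(e^{-n})$. Therefore \eqref{E:forward} gives
\[
R=\E\big[\one_{x,y\in D_\eta}K(d_\eta(x,y))\big]+O(e^{-n}).
\]
We have $d_\eta\ge d_\Hb(x,y)=n+O(1)$ and $\beta<1$. If $c_\theta\le0$, it follows that $\limsup e^{\beta n}R\le0$, contradicting \eqref{E:positive}. Hence $c_\theta>0$, and Theorem \ref{T:cov} is proved.\qed

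\end{document}
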